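\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\rH}{\mathrm H}
\newcommand{\tH}{\widetilde{\mathrm H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RB}{\mathrm{RB}}

\begin{document}

\title[Homotopy Rota-Baxter algebras and knots]{Homotopy Rota-Baxter algebras and the classification of Seifert manifolds of high-dimensional knots}
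\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper shows that homotopy Rota-Baxter algebras classify the simply connected Seifert manifolds of knots in $S^{n+2}$, $n\geqslant 5$, up to finite ambiguity and without any stable range hypothesis. The rational cohomology of such a manifold is a cyclic commutative homotopy Rota-Baxter algebra of weight $-1$. This structure and the integral cohomology leave only finitely many possibilities for the isotopy class. Conversely, every such structure on an integral Seifert form is realised after rescaling. As applications, we determine which rational homotopy types, with which deck transformations, occur as infinite cyclic covers of knots with group $\ZZ$, and we characterise the Seifert forms carried by only finitely many Seifert manifolds with torsion-free homology.
\end{abstract}

\subjclass[2020]{17B38, 57K45, 55P62, 16S80}
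\keywords{homotopy Rota-Baxter algebra, Maurer-Cartan element, minimal model, high-dimensional knot, Seifert manifold, rational homotopy theory}

\maketitle

\tableofcontents

\allowdisplaybreaks

\section*{Introduction}

A homotopy version of an algebraic structure proves its worth when it classifies geometric objects. The model case is rational homotopy theory. After Quillen \cite{Qui} and Schlessinger and Stasheff \cite{SS}, the simply connected rational homotopy types with given cohomology are the classes of Maurer-Cartan elements in a deformation complex, that is, of minimal commutative $A_\infty$-structures. Poincar\'e duality makes these structures cyclic \cite{Sta,HL}. Combined with surgery, rational homotopy theory classifies simply connected closed manifolds of high dimension up to finite ambiguity, as Sullivan showed \cite{Sul}; see also \cite{KT}.

The structure considered here is that of a Rota-Baxter algebra \cite{Bax}. Wang and Zhou \cite{WZ1,WZ2} constructed the $L_\infty$-algebra controlling its deformations, defined homotopy Rota-Baxter algebras of any weight as Maurer-Cartan elements, and proved that these are governed by a minimal model of the Rota-Baxter operad. The Lie case was treated by Chen, Wang and Zhou \cite{CWZ}, and cyclic homotopy Rota-Baxter algebras were related to pre-Calabi-Yau algebras by Qin and Wang \cite{QW}. It is natural to ask what homotopy Rota-Baxter algebras classify.

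\bigskip

We give an answer in knot theory. Let $F\subset S^{n+2}$ be a Seifert manifold of an $n$-knot, let $C$ be its complement, and let $f_\pm\colon F\to C$ push $F$ off to either side. The difference $f_+^*-f_-^*$ is an isomorphism in reduced cohomology. The operator
\[
T=f_+^*\circ(f_+^*-f_-^*)^{-1}
\]
is a classical way of recording the Seifert matrix \cite{Far2,Ran}. Since both $f_+^*$ and $f_-^*$ preserve cup products, it satisfies
\[
T(x)\,T(y)=T\big(T(x)\,y+x\,T(y)-xy\big).
\]
In other words, $T$ is a Rota-Baxter operator of weight $-1$.

For $n\geqslant5$, the knots which bound simply connected Seifert manifolds are exactly those with group $\ZZ$ \cite{Lev1}. Browder \cite{Bro} and Lashof and Shaneson \cite{LaSh} reduced their study to homotopy theory. Classifications were then obtained under connectivity assumptions. Levine \cite{Lev2} classified simple odd-dimensional knots by Seifert matrices. Farber \cite{Far1,Far2} classified, in terms of stable homotopy theory, the knots which bound $r$-connected manifolds with $3r\geqslant n+1\geqslant6$, and Richter \cite{Ric} showed that knots are still determined by their complements when $3r\geqslant n$. In all these cases rational cup products and higher products on $F$ vanish for degree reasons. We know of no general algebraic classification outside this range, even up to finite ambiguity.

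\bigskip

In this paper we obtain such a classification for all simply connected Seifert manifolds with $n\geqslant5$. The cup product and the operator $T$ extend to a cyclic commutative homotopy Rota-Baxter structure $(m_2,m_3,\dots;T,T_2,\dots)$ on $\tH^*(F;\QQ)$, whose homotopy class $\RB(F)$ is an isotopy invariant (Theorem~\ref{Thm: rational}). Our two main results are the following.
\begin{itemize}
\item[(i)] \emph{Realisation} (Theorem~\ref{Thm: realisation}). Take any such structure on any integral Seifert form. For all sufficiently divisible $u$, the isomorphic structure $(u^{k-1}m_k;\,u^{k-1}T_k)$ comes from a smooth Seifert manifold in $S^{n+2}$ with torsion-free homology and with exactly the given Seifert form.
\item[(ii)] \emph{Finiteness} (Theorem~\ref{Thm: finiteness}). The Seifert form, the order of the torsion in homology and the class $\RB(F)$ determine $F$ up to finitely many isotopy classes.
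\end{itemize}
Thus, apart from commutativity and duality, the identities of \cite{WZ1} are the only rational constraints on a Seifert manifold with a given Seifert form. We deduce a complete description of the rational homotopy types of infinite cyclic covers of knots with group $\ZZ$ (Theorem~\ref{Thm: covers}). It is the counterpart, for the whole rational homotopy type, of the realisation theorems of Kervaire and Levine for knot modules \cite{Ker,Lev3}. We also show that finiteness of the set of Seifert manifolds with a given form is equivalent to algebraic rigidity (Theorem~\ref{Thm: rigidity}), and that rigidity holds when the eigenvalues of $T$ are non-resonant. The classification is one of Seifert manifolds: we do not decide when two of them bound the same knot.

Several ideas are borrowed. The description of a Rota-Baxter operator by a pair of homomorphisms goes back to Atkinson \cite{Atk}. Our normal form extends that of Stasheff for Poincar\'e duality spaces \cite{Sta}. The surgery in Section~\ref{Sect: Seifert} is classical, and the use of arithmetic groups for finiteness follows \cite{BHC,Sul}. The main difficulty is integrality in (i). The usual way to clear denominators replaces cells by unrelated multiples, or a monodromy by a power. This destroys Poincar\'e duality or the invertibility of $f_+^*-f_-^*$ over $\ZZ$. We instead view the rescaled structure as a polynomial deformation of the trivial one, and carry out this deformation on a diagram of simplicial nilpotent groups, where the cellular chain complex does not change at all.

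\bigskip

The sections are arranged as follows. Section~\ref{Sect: Prelim} fixes conventions on diagrams of dg Lie algebras. Section~\ref{Sect: Seifert} reduces the isotopy problem to homotopy theory. In Section~\ref{Sect: RB} the rational version of this problem is identified with the classification of homotopy Rota-Baxter structures. Section~\ref{Sect: simplicial} collects facts about simplicial groups. The two main theorems are proved in Sections~\ref{Sect: realisation} and \ref{Sect: finiteness} and applied in Section~\ref{Sect: applications}. The proof of the technical Proposition~\ref{Prop: reductions} is given in Appendix A.

\section{Preliminaries}\label{Sect: Prelim}

We fix an integer $n\geqslant5$. Vector spaces are over $\QQ$ and signs follow the Koszul rule. The free graded Lie algebra on $V$ is written $\LL(V)=\bigoplus_k\LL_k(V)$, where $k$ is the bracket length. Unless stated otherwise, dg Lie algebras live in positive homological degrees.

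For a dg Lie algebra $E$, let $Q(E)$ be the homology of the linear part of a free model of $E$. Let $\cL$ be Quillen's functor from simply connected pointed spaces to dg Lie algebras. Then $\rH_*(\cL X)=\pi_{*+1}(X)\ot\QQ$ and $Q(\cL X)=\tH_{*+1}(X;\QQ)$, and the quadratic part of the differential of the minimal model is dual to the cup product \cite{Qui,FHT}.

By a \emph{diagram} we always mean one of the shape
\[
Y_0\xrightarrow{\ j\ }Y_1\overset{f_+}{\underset{f_-}{\rightrightarrows}}Y_2,\qquad f_+j=f_-j .
\]
Denote the indexing category by $I$. Weak equivalences are defined objectwise.

A \emph{cell diagram} of dg Lie algebras is obtained by freely adjoining finitely many generators, each at one of the objects $0,1,2$, called its \emph{type}. A generator of type $0$ has one copy in each of $M_0,M_1,M_2$. A generator $x$ of type $1$ has one copy in $M_1$ and two copies $x_\pm=f_\pm(x)$ in $M_2$. Cell diagrams of spaces and of simplicial groups are defined in the same way.

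The linear part $K(M)$ of a cell diagram is a bounded complex of projective modules over the finite-dimensional algebra $\QQ I$. We call $M$ and $K(M)$ \emph{minimal} if the linear differential of a generator involves no generator of the same type. We use the following standard facts.
\begin{itemize}
\item[(M1)] A diagram $E$ with all $Q(E_i)$ finite-dimensional has a minimal model $M\to E$. One takes in turn a minimal model of $E_0$ and relative minimal models of $M_0\to E_1$ and of $M_1\sqcup_{M_0}M_1\to E_2$.
\item[(M2)] A zigzag of quasi-isomorphisms from a cell diagram to a diagram $E$ is represented by a single morphism.
\item[(M3)] A bounded complex of finitely generated projective $\QQ I$-modules is the direct sum of a minimal complex and of complexes $P\xrightarrow{=}P$. A quasi-isomorphism between minimal complexes is an isomorphism. By Fitting's lemma, an endomorphism of a minimal complex which vanishes on homology is nilpotent.
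\end{itemize}

\section{Seifert manifolds and Seifert diagrams}\label{Sect: Seifert}

In this section, we recall the linear invariants of a Seifert manifold and show that its isotopy class is a homotopy-theoretic datum.

\subsection{Seifert forms}\

An \emph{$n$-knot} is an oriented smooth submanifold of $S^{n+2}$ which is a homotopy $n$-sphere. A \emph{Seifert manifold} is a compact oriented smooth submanifold $F^{n+1}\subset S^{n+2}$ bounded by an $n$-knot. \emph{All Seifert manifolds in this paper are simply connected.}

Thicken $F$ to a lens, that is, to $F\times[-1,1]$ pinched along $\partial F$, and let $C$ be the closure of the complement of the lens. The two faces of the lens give a diagram
\[
Y(F)=\big(\partial F\longrightarrow F\rightrightarrows C\big),
\]
pointed by a point of $\partial F$. By van Kampen's theorem $C$ is simply connected. By the Mayer-Vietoris sequence, $f_{+*}-f_{-*}$ is an isomorphism on reduced integral homology.

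\begin{defn}
A \emph{Seifert form} is a finitely generated free graded abelian group $H=H^2\oplus\dots\oplus H^{n-1}$, with a unimodular graded symmetric pairing $H^p\ot H^{n+1-p}\to\ZZ$ and an endomorphism $T$ of degree $0$ such that
\begin{equation}\label{Eq: adjoint}
\langle Tx,y\rangle+\langle x,Ty\rangle=\langle x,y\rangle .
\end{equation}
\end{defn}

The Seifert form of $F$ is $\tH^*(F;\ZZ)/\mathrm{torsion}$, with the intersection pairing and the operator $T$ of the Introduction. Equation~\eqref{Eq: adjoint} holds because a product of two classes of $C$ vanishes on $[\partial C]$. An \emph{$H$-marking} of $F$ is an isomorphism of its Seifert form with $H$. Isotopies of marked Seifert manifolds are required to respect the markings.

\subsection{Reduction to homotopy theory}\

\begin{defn}
A \emph{Seifert diagram} is a diagram $Y$ of simply connected pointed spaces, of the homotopy type of finite complexes, such that $Y_0\simeq S^n$, the pair $(Y_1,Y_0)$ is an oriented Poincar\'e pair of dimension $n+1$, and $f_{+*}-f_{-*}$ is an isomorphism on reduced integral homology. An \emph{equivalence} is a zigzag of weak equivalences preserving the orientation. Markings are defined as above.
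\end{defn}

We need the splitting theorem of Browder and Wall (\cite{Bro}, \cite[Section 12A]{Wall}). Let $Z=Z_1\cup_{Z_0}Z_2$, where $(Z_1,Z_0)$ and $(Z_2,Z_0)$ are finite Poincar\'e pairs of dimension at least $6$ and the three spaces $Z_i$ are simply connected. Then any homotopy equivalence from a closed smooth manifold to $Z$ is homotopic to a \emph{split} one, that is, to a map which is transverse to $Z_0$ and is a homotopy equivalence over each $Z_i$. The same holds, relative to the boundary, for a homotopy equivalence to $Z\times[0,1]$ which is already split on the boundary.

The next statement belongs to the circle of ideas of \cite{Bro,LaSh,Far1,Ric}. We include a proof of the form that we use.

\begin{prop}\label{Prop: surgery}
The assignment $F\mapsto Y(F)$ is a bijection from isotopy classes of $H$-marked Seifert manifolds to equivalence classes of $H$-marked Seifert diagrams.
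\end{prop}

\begin{proof}
Let $Y$ be a Seifert diagram, which we may take to be a cell diagram. Put $Z_0=Y_1\cup_{Y_0}Y_1$ and $Z_2=Y_2$, and let $Z_1$ be the mapping cylinder of the fold map $Z_0\to Y_1$. The Mayer-Vietoris sequence shows that the simply connected space $Z=Z_1\cup_{Z_0}Z_2$ is a homotopy $(n+2)$-sphere. The pair $(Z_1,Z_0)$ is equivalent to the product of $(Y_1,Y_0)$ with an interval, so it is a Poincar\'e pair. By the five lemma, so is $(Z_2,Z_0)$.

Split an orientation preserving equivalence $S^{n+2}\to Z$. This gives $S^{n+2}=P\cup_BC$. Next split $B\to Z_0$ along $Y_0$, which gives $B=F\cup F'$. Then $P$ is a simply connected $h$-cobordism from $F$ to $F'$ relative to their common boundary, hence a lens on $F$. The map $P\to Z_1\to Y_1$ is a homotopy, relative to $\partial F$, between the maps from its two faces to $Y_1$. Therefore $Y(F)$ is equivalent to $Y$.

Now let $Y(F)$ and $Y(F'')$ be equivalent. As $Y(F)$ is cofibrant, the equivalence is given by a map of diagrams. Extended over the lenses, it gives a map of degree one from $S^{n+2}$ to the space $Z=S^{n+2}$ built from $Y(F'')$. This map and the identity are homotopic. Both are split along $Z_0$, and over $Z_0$ along $Y_0$. Split a homotopy between them, relative to its ends, first along $Z_0\times[0,1]$ and then along $Y_0\times[0,1]$.

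This decomposes $S^{n+2}\times[0,1]$ into simply connected $h$-cobordisms of dimension at least $6$: between the knots, the faces, the lenses and the complements. Apply the $h$-cobordism theorem to them in this order. We obtain an orientation preserving diffeomorphism of $S^{n+2}$ which takes $F$ to $F''$ and induces the given map on their cohomology. By the disc theorem, its restriction to a disc containing $F$ is isotopic to the inclusion.
\end{proof}

\section{Cyclic homotopy Rota-Baxter algebras}\label{Sect: RB}

In this section, we show that homotopy Rota-Baxter structures are the same as rational Seifert diagrams. A Seifert form $H$ is fixed, and $H_\QQ=H\ot\QQ$.

\subsection{Homotopy Rota-Baxter structures on a Seifert form}\

We recall the definition from \cite[Section 9]{WZ1}. A homotopy Rota-Baxter structure of weight $\lambda$ on $H_\QQ$ consists of operations $m_k$ and $T_k$ of arity $k\geqslant1$. Their suspensions $\hat m_k,\hat T_k\colon(sH_\QQ)^{\ot k}\to sH_\QQ$ have homological degrees $-1$ and $0$, and satisfy in each arity
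\begin{align}
\sum \hat m_p\{\hat m_q\}&=0,\label{Eq: WZ1}\\
\sum \hat m_k\circ(\hat T_{l_1}\ot\cdots\ot\hat T_{l_k})&=\sum_{1\leqslant q\leqslant p}\ \sum_{r_1,\dots,r_q}\lambda^{p-q}\,\hat T_{r_1}\big\{\hat m_p\{\hat T_{r_2},\dots,\hat T_{r_q}\}\big\}.\label{Eq: WZ2}
\end{align}
Braces denote the sum of all order preserving insertions. We take $\lambda=-1$, $m_1=0$ and $T_1=T$.

Let $V$ be the dual of $sH_\QQ$. It lies in degrees $1,\dots,n-2$, and we write $z\colon V\to V$ for the transpose of $T$. The transposes of $\sum\hat m_k$ and $\hat T=\sum\hat T_k$ are maps $\partial$ and $\tau$ from $V$ to its tensor algebra. Extend $\partial$ to a derivation. Define algebra endomorphisms $\tau_\pm$ and a derivation $\partial^\star$ by
\[
\tau_+v=\tau v,\qquad \tau_-v=\tau v-v,\qquad \partial^\star v=\tau_+\partial v-\tau_-\partial v\qquad(v\in V).
\]

\begin{lem}\label{Lem: dictionary}
Equations \eqref{Eq: WZ1} and \eqref{Eq: WZ2} are equivalent to
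\begin{equation}\label{Eq: RB}
\partial^2=0,\qquad\tau_+\partial=\partial^\star\tau_+ .
\end{equation}
They hold if and only if $\partial^2=0$ and there is a differential $\partial'$ with $\tau_\pm\partial=\partial'\tau_\pm$. In that case $\partial'=\partial^\star$.
\end{lem}

\begin{proof}
For fixed $p$, expansion of the tensor power gives
\[
\sum_{q=1}^p\ \sum_{r_2,\dots,r_q}(-1)^{p-q}\,\hat m_p\{\hat T_{r_2},\dots,\hat T_{r_q}\}=\hat m_p\circ\big(\hat T^{\ot p}-(\hat T-\Id)^{\ot p}\big).
\]
Summed over $p$, this is the transpose of $\partial^\star|_V$, and the first assertion follows.

If \eqref{Eq: RB} holds, then $\tau_-\partial v=\tau_+\partial v-\partial^\star v=\partial^\star\tau_-v$, and hence $(\partial^\star)^2v=(\tau_+-\tau_-)\partial^2v=0$. Conversely, if $\partial'$ is as stated, then $\partial'v=\partial'(\tau_+v-\tau_-v)=\partial^\star v$.
\end{proof}

The structure is \emph{commutative} if all $\hat m_k$ and $\hat T_k$ vanish on shuffle products. Equivalently, $\partial$ and $\tau$ take $V$ to $\LL(V)$.

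The pairing of $H$ is a nondegenerate graded antisymmetric tensor $\sum x_i\ot y_i\in V\ot V$ of degree $n-1$. Put
\[
\omega=\tfrac12\sum[x_i,y_i],\qquad c(\varphi)=\sum[\varphi(x_i),y_i]\quad\text{for }\varphi\colon V\to\LL(V).
\]
We choose the signs so that, for a space with Poincar\'e duality and this pairing, $\omega$ is the quadratic part of the differential of the top generator of the minimal model. Note that $c(\varphi)$ is the value on $\omega$ of the derivation extending $\varphi$. It vanishes exactly when the tensor $\sum\varphi(x_i)\ot y_i$ is cyclically invariant, and we then call $\varphi$ \emph{cyclic}.

We will use two simple facts. First, by nondegeneracy,
\begin{equation}\label{Eq: onto}
c\colon\Hom(V,\LL_k(V))\longrightarrow\LL_{k+1}(V)\quad\text{is surjective for all }k\geqslant1.
\end{equation}
Secondly, by antisymmetry, any two Lie morphisms $f,g$ from $\LL(V)$ to the same Lie algebra satisfy
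\begin{equation}\label{Eq: difference}
f(\omega)-g(\omega)=\sum\big[\tfrac12(fx_i+gx_i),\ fy_i-gy_i\big].
\end{equation}
In particular $\tau_+\omega-\tau_-\omega=c(\tau-\frac12\Id)$.

\begin{defn}\label{Def: structure}
A \emph{structure} on $H$ is a commutative homotopy Rota-Baxter structure $A=(\partial,\tau)$ of weight $-1$ on $H_\QQ$, with $m_1=0$ and $T_1=T$, which is cyclic in the sense that
\[
c(\partial)=0\qquad\text{and}\qquad c(\tau-\tfrac12\Id)=0.
\]
\end{defn}

The linear part of the last condition is \eqref{Eq: adjoint}. It is also the compatibility imposed on quadratic Rota-Baxter Lie algebras in \cite{LS}.

Let $\Omega=\QQ[t,dt]$, with $|dt|=-1$ and differential $\delta$. A \emph{structure over $\Omega$} is defined by the same equations on $\Omega\ot\LL(V)$. Here $\partial$ and $\partial^\star$ extend $\delta$, the elements $\partial v$ have no linear part, and the linear part of $\tau$ is $z$ modulo $dt$. Two structures are \emph{homotopic} if they are the values at $t=0$ and $t=1$ of a structure over $\Omega$. This is the usual homotopy of Maurer-Cartan elements \cite{Get} in the $L_\infty$-algebra of \cite{WZ1}, subject to the constraints above. We will see that it is an equivalence relation. The set of homotopy classes is denoted by $\cM(H)$.

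For $u\in\QQ$, let $A_u$ be the structure with operations $u^{k-1}m_k$ and $u^{k-1}T_k$. If $u\ne0$, multiplication by $u$ is a strict isomorphism of homotopy Rota-Baxter algebras $A_u\to A$. The structure $A_0=(0,z)$ does not depend on $A$ and is called \emph{trivial}.

\subsection{Lie diagrams and their minimal models}\

\begin{defn}
A \emph{marked Lie diagram} is a diagram $E$ of dg Lie algebras with identifications $Q(E_0)=\QQ a$, where $|a|=n-1$, and $Q(E_1)=V$, such that:
\begin{itemize}
\item[(i)] the image of $a$ in the minimal model $\LL(V)$ of $E_1$ has quadratic part $\omega$;
\item[(ii)] $f_+-f_-\colon Q(E_1)\to Q(E_2)$ is bijective and $(f_+-f_-)^{-1}f_+=z$.
\end{itemize}
An \emph{equivalence} is a zigzag of quasi-isomorphisms compatible with the identifications.
\end{defn}

An $H$-marked Seifert diagram $Y$ gives a marked Lie diagram $\cL Y$. By Lemma~\ref{Lem: dictionary} and \eqref{Eq: difference}, a structure $A$ gives the marked Lie diagram
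\[
D(A)=\Big(\LL(a)\xrightarrow{\ a\mapsto\omega\ }(\LL(V),\partial)\overset{\tau_+}{\underset{\tau_-}{\rightrightarrows}}(\LL(V),\partial^\star)\Big).
\]

\begin{lem}\label{Lem: standard}
A marked Lie diagram has a minimal model $M$ of the following \emph{standard form}. The generators are:
\begin{itemize}
\item $a$, of type $0$;
\item $V$ and an element $b$ of degree $n$, of type $1$;
\item a copy $\sigma V$ of $V$, shifted up by one, and an element $e$ of degree $n+1$, of type $2$.
\end{itemize}
Give $V$ and $\sigma V$ weight $1$, and give $a,b,e$ weight $2$. Put $wv=v_+-v_-$ and $rv=v_+-wzv$. Then the differential is $\sum_{k\geqslant0}\partial^{(k)}$, where $\partial^{(k)}$ raises the weight by $k$, and
\begin{equation}\label{Eq: standard}
\begin{gathered}
\partial^{(0)}a=\partial^{(0)}v=0,\qquad\partial^{(0)}b=\omega-a,\\
\partial^{(0)}\sigma v=rv,\qquad\partial^{(0)}e=b_+-b_--\sum[\sigma x_i,wy_i].
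\end{gathered}
\end{equation}
For $k\geqslant1$, the values of $\partial^{(k)}$ are decomposable.
\end{lem}

\begin{proof}
Apply (M1). The map $Q(E_0)\to Q(E_1)$ vanishes for degree reasons, so the generators of type $1$ are $V$ and $b$. We have $\partial V\subset\LL(V)$ and $\partial b=\omega'-a$, where $\omega'\in\LL(V)$ has quadratic part $\omega$.

Next, $Q(M_1\sqcup_{M_0}M_1)=V_+\oplus V_-\oplus\QQ(b_+-b_-)$ maps onto $Q(E_2)$ with kernel $rV\oplus\QQ(b_+-b_-)$. This gives the generators of type $2$ and their linear differentials. It follows that $\partial$ does not lower the weight.

It remains to normalise $q$ in $\partial^{(0)}e=b_+-b_-+q$, where $q\in\LL_2(wV\oplus rV\oplus\sigma V)$. By \eqref{Eq: difference} and \eqref{Eq: adjoint}, we have $\omega_+-\omega_-=\sum[rx_i,wy_i]$. Hence $q+\sum[\sigma x_i,wy_i]$ is a $\partial^{(0)}$-cycle. Since $rV\oplus\sigma V$ is acyclic, this cycle is the sum of a boundary $\partial^{(0)}y$ and an element of $\LL_2(wV)$. By \eqref{Eq: onto}, the latter is $\sum[w\kappa x_i,wy_i]$ for some $\kappa\colon V\to V$ of degree $1$. Replace $e$ by $e-y$ and $\sigma$ by $\sigma-w\kappa$.
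\end{proof}

\begin{defn}
Let $M$ be in standard form and let $R$ be $\QQ$ or $\Omega$. A \emph{reduction} of $M$ over $R$ is a structure $A$ over $R$ together with an $R$-linear morphism of diagrams of dg Lie algebras $p\colon R\ot M\to D(A)$ such that
\[
p_0(a)=a,\qquad p_1(v)\equiv v\ \text{ modulo decomposables},\qquad p_1(b)=0,\qquad p_2(e)=0 .
\]
\end{defn}

A reduction over $\QQ$ is an equivalence, since its linear part is a quasi-isomorphism.

\begin{prop}\label{Prop: reductions}
Let $M$ be in standard form.
\begin{itemize}
\item[(i)] $M$ has a reduction over $\QQ$.
\item[(ii)] Any two reductions over $\QQ$ are the values at $t=0,1$ of a reduction over $\Omega$.
\item[(iii)] If $M$ is equivalent to $D(A)$, then there is a reduction $M\to D(A)$.
\end{itemize}
\end{prop}

The proof is an induction on the weight and is given in Appendix A.

\begin{thm}\label{Thm: rational}
Every marked Lie diagram is equivalent to $D(A)$ for some structure $A$ on $H$. The diagrams $D(A)$ and $D(A')$ are equivalent if and only if $A$ and $A'$ are homotopic.
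\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{Lem: standard} and Proposition~\ref{Prop: reductions}(i). If $D(A)$ and $D(A')$ are equivalent, they have a common model in standard form, and parts (iii) and (ii) give a homotopy.

Conversely, let $B$ be a structure over $\Omega$ joining $A$ to $A'$. The evaluations $D(A)\leftarrow D(B)\to D(A')$ are quasi-isomorphisms, as one sees by filtering by bracket length. To stay in positive degrees, replace $D(B)$ by its truncation, which consists of the cycles of degree $1$ and everything of higher degree. The zigzag respects the markings, because the two evaluations agree on the homology of $\Omega\ot V$ and of $\Omega\ot\QQ a$.
\end{proof}

\begin{defn}
For an $H$-marked Seifert manifold $F$, let $\RB(F)\in\cM(H)$ be the class of the structures $A$ such that $D(A)$ is equivalent to $\cL Y(F)$.
\end{defn}

For such an $A$, the dg Lie algebra $(\LL(V),\partial)$ is the minimal model of $F$. In particular $m_2$ is the cup product.

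\section{Simplicial groups and their nilpotent quotients}\label{Sect: simplicial}

In this section, we collect the tools which connect dg Lie algebras with integral homotopy types.

For a simplicial group or Lie algebra $G$, let $N_kG=\bigcap_{i>0}\ker d_i$ be the Moore complex, with differential $d_0$. To attach a cell of dimension $k\geqslant1$ along a Moore cycle $\gamma$ is to adjoin freely a $k$-simplex $x$ and its degeneracies, with $d_0x=\gamma$ and with $d_ix$ trivial for $i>0$. On the classifying space $\overline WG$ this attaches a cell of dimension $k+1$ \cite{Kan}.

Consequently, a CW cell diagram of pointed spaces whose cells have dimension at least $2$ is equivalent to $\overline WG$ for a cell diagram $G$ of simplicial groups with the same cells. The Moore complex $K(G)$ of the abelianisation of $G$ is the desuspended reduced cellular chain complex. All cells of simplicial objects below have dimension at most $n+1$.

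Let $\Gamma_l$ denote the lower central series. By the connectivity theorem of Curtis \cite{Cur}, the connectivity of $\Gamma_lG$ tends to infinity with $l$, uniformly over all connected free simplicial groups $G$. Fix $l>n+2$ such that $\Gamma_lG$ is always $(n+1)$-connected. For a cell diagram $G$, let $\g(G)$ be the Lie algebra of its degreewise Malcev completion, and put
\[
\bar G=G/\Gamma_lG,\qquad\bar\g(G)=\g(G)/\Gamma_l\g(G).
\]
In each dimension, $\bar G$ is a finitely generated free nilpotent group. It is the set of points of $\exp\bar\g(G)$ with integral Malcev coordinates, and these coordinates are polynomial functions on $\bar\g(G)$. The kernel of $\g(G)\to\bar\g(G)$ is $(l-1)$-connected.

We use the following results of Quillen \cite[Part I]{Qui}.
\begin{itemize}
\item[(Q1)] The dg Lie algebra $N\g(G)$ is naturally quasi-isomorphic to $\cL(\overline WG)$.
\item[(Q2)] The functor $N$ from simplicial to dg Lie algebras has a left adjoint $N^*$. It takes a cell diagram $M$ to a cell diagram with the same cells. The face $d_0x$ is $\partial x$, with brackets computed by the Eilenberg-Zilber shuffle formula.
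\item[(Q3)] A morphism $M\to N\g(G)$ is a quasi-isomorphism if and only if its linear part $K(M)\to K(G)\ot\QQ$ is one. This follows by comparing the lower central series, whose $k$-th layers are quasi-isomorphic to $\LL_k$ of the linear parts.
\end{itemize}

\begin{lem}\label{Lem: lifting}
Let $E\to E'$ be a surjective morphism of diagrams of simplicial groups or Lie algebras, with $(n+1)$-connected kernels. Then Moore cycles of $E'$ of dimension at most $n+1$ lift to Moore cycles of $E$, and morphisms from a cell diagram to $E'$ lift to $E$.
\end{lem}

\begin{proof}
The map is surjective on Moore complexes. Lift a cycle to a chain $y$. Then $d_0y$ is a cycle of the kernel, hence a boundary in the kernel, and $y$ can be corrected to a cycle. A morphism is lifted cell by cell. Lift the image of a cell $x$ to a chain $y$. Then $d_0y$ differs from the given lift of $d_0x$ by a cycle of the kernel, and we correct $y$ in the same way.
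\end{proof}

Finally, if $d_0$ is forgotten, a cell diagram depends only on the number of its cells of each type and dimension. Indeed, the simplicial identities which compute $d_is_j$ for $i>0$ never involve $d_0$. A morphism out of such a $d_0$-less object is specified by an arbitrary Moore chain for each cell.

\section{Realising homotopy Rota-Baxter algebras by Seifert manifolds}\label{Sect: realisation}

In this section, we prove the first main result. We begin with the trivial structure.

\begin{lem}\label{Lem: trivial}
There is a cell diagram $G^0$ of simplicial groups such that $K(G^0)\ot\QQ$ is minimal, $\overline WG^0$ is an $H$-marked Seifert diagram with torsion-free homology, and $N\g(G^0)$ is equivalent to $D(A_0)$.
\end{lem}

\begin{proof}
Let $V_\ZZ\subset V$ be the lattice dual to $H$. Let $Y_1=Y_2$ be a wedge of spheres indexed by a homogeneous basis of $V_\ZZ$, so that $V_\ZZ\subset\pi_{*+1}(Y_1)$. Choose $f_+$ and $f_-$ inducing $z$ and $z-1$ on $V_\ZZ$.

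The tensor $\Theta=\sum x_i\ot y_i$ is integral, and $(z\ot1+1\ot z)\Theta=\Theta$ by \eqref{Eq: adjoint}. Let $j\colon S^n\to Y_1$ be the image of $(z\ot1)\Theta$ under the Samelson product. Its rational class is $c(z)=\omega$. We have
\[
\big(z\ot z-(z-1)\ot(z-1)\big)(z\ot1)\Theta=(z\ot1)(z\ot1+1\ot z-1)\Theta=0 .
\]
By bilinearity of the Samelson product, $f_+j\simeq f_-j$. Replacing $j$ by a cofibration and $f_-$ by a homotopic map, we get a diagram $Y$. The cofibre of $j$ has torsion-free homology and its cup product pairing is that of $H$. So $Y$ is an $H$-marked Seifert diagram.

The groups $\rH_*(Y_1,Y_0)$ and $\rH_*(Y_2,Y_1\cup_{Y_0}Y_1)$ are free, and all spaces are simply connected. Hence $Y$ is equivalent to a cell diagram whose cells of types $1$ and $2$ are bases of these groups. Let $G^0$ be the corresponding diagram of simplicial groups. Then $K(G^0)\ot\QQ$ is minimal.

By Theorem~\ref{Thm: rational}, $\cL Y$ is equivalent to some $D(A')$. Since $Y_1$ is a wedge of spheres, $A'$ has $\partial=0$, and hence $\partial^\star=0$. So $D(A')$ is its own homology. This homology is the diagram of rational homotopy Lie algebras of $Y$, which is $D(A_0)$ by construction.
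\end{proof}

\begin{thm}\label{Thm: realisation}
Let $A$ be a structure on a Seifert form $H$. There is an integer $u_0\geqslant1$ such that, for every $u\in u_0\ZZ$, some $H$-marked Seifert manifold $F\subset S^{n+2}$ with torsion-free homology has $\RB(F)=[A_u]$.
\end{thm}

\begin{proof}
\emph{Step 1: a polynomial family of models.} Choose $M$ in standard form and a reduction $p\colon M\to D(A)$, by Proposition~\ref{Prop: reductions}(iii). Give $D(A)$ the weight grading in which $V$ has weight $1$ and $a$ has weight $2$. Then $p=\sum_{k\geqslant0}p^{(k)}$, where $p^{(k)}$ raises the weight by $k$.

Let $M^u$ be $M$ with the differential $\sum u^k\partial^{(k)}$. Separating all identities by weight, we see that $\sum u^kp^{(k)}$ is a reduction $M^u\to D(A_u)$ for every $u$, including $u=0$. The complex $K(M^u)$ does not depend on $u$.

\emph{Step 2: transport to $G^0$.} By Lemma~\ref{Lem: trivial} and (M2), there is a quasi-isomorphism $M^0\to N\g(G^0)$ respecting the markings. Its linear part is an isomorphism, by (Q3) and (M3). Its adjoint therefore induces an isomorphism
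\begin{equation}\label{Eq: transport}
N^*M^0/\Gamma_l\ \cong\ \bar\g(G^0).
\end{equation}
By (Q2), the diagrams $N^*M^u/\Gamma_l$ differ only in the operator $d_0$, which is polynomial in $u$. Transport these operators through \eqref{Eq: transport}. We get a polynomial family of operators $d_0^u$ on $\bar\g(G^0)$, in which $d_0^0$ is the original one. Each $d_0^u$, together with the unchanged remaining operators, defines a diagram of simplicial Lie algebras.

\emph{Step 3: integrality.} Let $x$ be a cell of $G^0$. The Malcev coordinates of $\exp(d_0^u\log x)$ are polynomials in $u$ with rational coefficients, and their values at $u=0$ are integers. There are finitely many cells. So there is $u_0\geqslant1$ such that all these coordinates are integers for all $u\in u_0\ZZ$.

Fix such a $u$. The groups of $\bar G^0$ are generated by the degeneracies of the copies of the cells, and $d_0^us_0=\Id$ and $d_0^us_i=s_{i-1}d_0^u$ for $i>0$. Hence $d_0^u$ preserves $\bar G^0$. It defines a cell diagram $\bar G^u$ of simplicial nilpotent groups with the same cells and the same abelianisation as $\bar G^0$.

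\emph{Step 4: return to free groups.} We construct a cell diagram $G^u$ with $G^u/\Gamma_l=\bar G^u$ by induction on skeleta. Suppose that the $(k-1)$-skeleton has been constructed. The attaching cycle of a $k$-cell of $\bar G^u$ lies in the quotient of this skeleton by $\Gamma_l$. By Curtis's theorem and Lemma~\ref{Lem: lifting}, it lifts to a Moore cycle, along which we attach the cell.

By Lemma~\ref{Lem: lifting} again, the morphism $N^*M^u\to\bar\g(G^u)$ given by \eqref{Eq: transport} lifts to $\g(G^u)$. The adjoint $M^u\to N\g(G^u)$ has the same linear part as for $u=0$. By (Q3) it is a quasi-isomorphism.

\emph{Step 5: conclusion.} Put $Y=\overline WG^u$. Since $K(G^u)=K(G^0)$, the diagrams $Y$ and $\overline WG^0$ have the same integral homology. Thus $Y_0\simeq S^n$, the homology of $Y_1$ is torsion-free and dual to $H$, the map $f_{+*}-f_{-*}$ is an isomorphism over $\ZZ$, and the associated operator is $T$.

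Since $M^u$ is a model of $Y$, the cup product pairing of the cofibre of $Y_0\to Y_1$ is given by $\omega$. It is therefore the unimodular pairing of $H$, and $(Y_1,Y_0)$ is a Poincar\'e pair. So $Y$ is an $H$-marked Seifert diagram and $\cL Y$ is equivalent to $D(A_u)$. Proposition~\ref{Prop: surgery} provides $F$.
\end{proof}

Taking all higher operations to be zero, we obtain a characterisation of the cohomology rings of Seifert manifolds.

\begin{cor}\label{Cor: rings}
Let $\mu$ be a graded commutative associative product on $H_\QQ$ for which the pairing is invariant. Some nonzero multiple of $\mu$ is the cup product of an $H$-marked Seifert manifold if and only if $T$ is a Rota-Baxter operator of weight $-1$ for $\mu$.
\end{cor}

\section{Classification of Seifert manifolds up to finite ambiguity}\label{Sect: finiteness}

In this section, we prove the second main result. We need an elementary form, for unipotent groups, of the finiteness theorem of Borel and Harish-Chandra \cite{BHC}.

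\begin{lem}\label{Lem: orbits}
Let a unipotent algebraic group $U$ over $\QQ$ act on an affine variety $\cV\subset\mathbb A^m$. Let $\Delta\subset U(\QQ)$ be a subgroup which contains a positive power of every element of $U(\QQ)$. Then a $\Delta$-stable set $S$ of integral points which lies in one $U(\QQ)$-orbit is a finite union of $\Delta$-orbits.
\end{lem}

\begin{proof}
The coordinate functions lie in a finite-dimensional $U$-submodule of $\QQ[\cV]$. So we may assume that $\cV$ is a linear representation and that $S$ lies in a lattice. We argue by induction on the dimension.

Let $\ell$ be a line fixed pointwise by $U$. The image of $S$ in $\cV/\ell$ is a finite union of $\Delta$-orbits, so it suffices to treat $S\cap(x+\ell)$ for $x\in S$. The stabiliser of $x+\ell$ in $U(\QQ)$ acts on this line by translations. If all of them are trivial, then $S\cap(x+\ell)=\{x\}$. Otherwise $\Delta$ contains a nontrivial translation, and this has finitely many orbits on the lattice points of $x+\ell$.
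\end{proof}

\begin{thm}\label{Thm: finiteness}
Let $H$ be a Seifert form, $\xi\in\cM(H)$ and $\nu\geqslant1$. There are only finitely many isotopy classes of $H$-marked Seifert manifolds $F$ such that $\RB(F)=\xi$ and the torsion subgroup of $\rH_*(F;\ZZ)$ has order at most $\nu$.
\end{thm}

\begin{proof}
By Proposition~\ref{Prop: surgery}, it suffices to count marked Seifert diagrams $Y$. We may fix the marked graded group $\tH_*(Y_1;\ZZ)$. We identify it with $\tH_*(Y_2;\ZZ)$ by $f_{+*}-f_{-*}$.

\emph{Step 1: finitely many linear parts.} This group lies in degrees $2,\dots,n-1$, and it is free in degree $n-1$ by duality. Decompose it into cyclic groups. Let $E$ be the corresponding free chain complex, with one generator for each infinite summand and two for each finite one. Then $Y_1$ and $Y_2$ are equivalent to CW complexes $X_1$ and $X_2$ of dimension at most $n-1$, both with reduced cellular chain complex $E$ \cite[Proposition 4C.1]{Hat}.

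Replace $Y_1$ by the reduced mapping cylinder of a cellular map $S^n\to X_1$. Then replace $Y_2$ by that of a cellular map $Y_1\cup_{S^n}Y_1\to X_2$. This gives a cell diagram $G$ with $\overline WG$ equivalent to $Y$.

For dimension reasons, $K(G)$ is determined by the two chain maps $f_\pm\colon E\to E$. Up to isomorphism it depends only on their homotopy classes, since homotopic chain maps have isomorphic cylinders. These maps induce $z$ and $z-1$ on homology modulo torsion, which leaves finitely many homotopy classes. We may therefore assume that $K(G)$ is isomorphic, with its marking, to a fixed complex $K$.

\emph{Step 2: integral points.} Let $\mathsf G$ be the $d_0$-less diagram of free nilpotent groups of class $l-1$ on a basis of $K$, and let $\mathsf g$ be its Malcev Lie algebra. The operators $d_0$ which make $\mathsf g$ a diagram of simplicial Lie algebras with linear part $K\ot\QQ$ form an affine variety $\cV$. As coordinates we take the Malcev coordinates of the elements $d_0x$, where $x$ runs over the cells.

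The isomorphism $K\cong K(G)$ lifts to a $d_0$-less morphism $\mathsf G\to\bar G$. This is an isomorphism, because it is one on abelianisations. So each $G$ gives an integral point of $\cV$.

Write $K\ot\QQ=K'\oplus K''$, with $K'$ minimal and $K''$ contractible. Let $U$ be the algebraic group of those automorphisms of $\mathsf g$ whose linear part is a chain map which is the identity on $K''$ and on homology. It acts on $\cV$, and it is unipotent by (M3).

Let $\Delta\subset U(\QQ)$ be the stabiliser of $\mathsf G$. It preserves the set of integral points of $\cV$. For $g\in U(\QQ)$ and a cell $x$, the Malcev coordinates of $g^k(x)$ are polynomials in $k$ with integral values at $k=0$. Hence $\Delta$ contains a positive power of $g$.

\emph{Step 3: the invariant determines the rational orbit.} Suppose that $G$ and $G'$ both have invariant $\xi$. Then there are quasi-isomorphisms $M\to N\g(G)$ and $M\to N\g(G')$ from one minimal model $M$, both respecting the markings. The complex $K''$ is a sum of complexes $P\xrightarrow{=}P$. By lifting their upper generators to Moore chains, we extend the two morphisms to $M\sqcup\LL(K'')$.

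By (Q3) and (M3), the linear parts of the extensions are isomorphisms. We obtain
\[
\bar\g(G)\ \cong\ N^*\big(M\sqcup\LL(K'')\big)/\Gamma_l\ \cong\ \bar\g(G').
\]
The linear part of the composite is the identity on $K''$. It is the identity on homology, because it respects the markings and commutes with $f_+-f_-$. So the two points of $\cV$ lie in the same $U(\QQ)$-orbit.

\emph{Step 4: the integral orbit determines the diagram.} Suppose that the points of $G$ and $G'$ lie in the same $\Delta$-orbit. Then there is an isomorphism $\bar G\cong\bar G'$ respecting the markings. By Lemma~\ref{Lem: lifting} it lifts to a morphism $G\to G'$. This induces an isomorphism $K(G)\cong K(G')$, so $\overline WG\to\overline WG'$ is a weak equivalence by Whitehead's theorem.

The theorem now follows from Lemma~\ref{Lem: orbits}.
\end{proof}

\section{Applications to knots}\label{Sect: applications}

\subsection{Infinite cyclic covers}\

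Let $\Sigma$ be an $n$-knot with group $\ZZ$. Let $W_\Sigma$ be the infinite cyclic cover of its exterior, with the boundary coned off, and let $\phi_\Sigma$ be the generating deck transformation. By Milnor \cite{Mil}, the rational cohomology of $W_\Sigma$ satisfies Poincar\'e duality in dimension $n+1$. If $\Sigma$ is fibred, then $W_\Sigma$ is equivalent to the fibre with its boundary coned off, and $\phi_\Sigma$ is the monodromy. The next theorem says that the only restrictions on the rational homotopy type of this pair are those visible in the additive cohomology with its duality pairing.

\begin{thm}\label{Thm: covers}
Let $P$ be a simply connected rational space and $\phi$ a self-equivalence of $P$. The following are equivalent.
\begin{itemize}
\item[(a)] There are an $n$-knot $\Sigma$ with group $\ZZ$ and a rational equivalence $W_\Sigma\to P$ which carries $\phi_\Sigma$ to $\phi$ up to homotopy.
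\item[(b)] $\rH^*(P;\QQ)$ is a Poincar\'e duality algebra of dimension $n+1$ and $\phi$ has degree one. On $\bigoplus_{0<k\leqslant n}\rH^k(P;\QQ)$ the map $1-\phi^*$ is invertible, and its inverse preserves a graded lattice which is unimodular for some choice of fundamental class.
\end{itemize}
The knot can be chosen fibred if and only if the lattice can be chosen so that, in addition, $\phi^*$ is an automorphism of it.
\end{thm}

\begin{proof}
If $F$ is a Seifert manifold of $\Sigma$, then $W_\Sigma$ is the doubly infinite mapping telescope of $F/\partial F\rightrightarrows C/\partial F$. We choose $\phi_\Sigma$ to be the generator which corresponds to $f_+^{-1}f_-$ when $f_+$ and $f_-$ are equivalences.

Assume (b). As $\phi^*$ is an isometry, the lattice together with $T=(1-\phi^*)^{-1}$ is a Seifert form $H$. The minimal model of $P$ is $\LL(V\oplus\QQ b)$, where $\partial b=\omega'\in\LL(V)$ has quadratic part $\omega$. The map $\phi$ is represented by an automorphism $\psi$ which preserves $\LL(V)$ and satisfies $\psi(b)-b\in\LL(V)$.

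Put $E_0=\LL(a)$ and $E_1=E_2=\LL(\QQ a\oplus V\oplus\QQ b)$, now with $\partial b=\omega'-a$. Let $f_+=\Id$ and $f_-=\psi$, where $\psi(a)=a$. This is a marked Lie diagram, so it is equivalent to some $D(A)$. If markings are forgotten, $D(A)\cong D(A_u)$ for $u\neq0$. By Theorem~\ref{Thm: realisation}, $E$ is then a model of $Y(F)$ for a Seifert manifold $F$ with torsion-free homology and Seifert form $H$.

Passing to cofibres, the pair of maps $F/\partial F\rightrightarrows C/\partial F$ is rationally $(\Id,\phi)\colon P\rightrightarrows P$. This gives (a). If $\phi^*$ is an automorphism of $H$, then so are $T$ and $T-1=\phi^*T$. In that case $f_\pm$ are homotopy equivalences, $C$ is a product by the $h$-cobordism theorem, and the knot is fibred.

Assume (a). By \cite{Lev1}, $\Sigma$ bounds a simply connected Seifert manifold $F$. Let $H$ be its Seifert form. Write $H_\QQ=J_0\oplus J_1\oplus J$, where $J_0$ and $J_1$ are the generalised eigenspaces of $T$ for $0$ and $1$, and $T(1-T)$ is invertible on $J$.

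By the Mayer-Vietoris sequence of the telescope, the reduced rational homology of $W_\Sigma$ is the sum of a line spanned by the invariant class $[F]$ and the cokernel of $\phi_\Sigma z-(z-1)$ on $\tH_*(F;\QQ)[\phi_\Sigma^{\pm1}]$. So restriction to $F/\partial F$ identifies the cohomology of $W_\Sigma$ in degrees $1,\dots,n$ with $J$. It respects the pairings, and $T=(1-\phi_\Sigma^*)^{-1}$ on $J$.

By \eqref{Eq: adjoint}, $J_0$ is isotropic and $J_0^\perp=J_0\oplus J$. Put $Z=H\cap J_0$, and take its orthogonal complement in $H$. Then $Z^\perp/Z$ is a unimodular $T$-stable lattice in $J$, which proves (b). If $\Sigma$ is fibred, take $F$ to be the fibre. Then $J=H_\QQ$ and $\phi_\Sigma^*$ is an automorphism of $H$.
\end{proof}

\subsection{Rigidity of Seifert forms}\

\begin{defn}
A Seifert form is \emph{rigid} if every structure on it is homotopic to the trivial one.
\end{defn}

\begin{thm}\label{Thm: rigidity}
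If $H$ is rigid, then for each $\nu$ there are only finitely many isotopy classes of Seifert manifolds with Seifert form $H$ and torsion of order at most $\nu$. If $H$ is not rigid, then there are infinitely many with torsion-free homology.
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{Thm: finiteness}. For the second, suppose that there are only finitely many, and let $A$ be any structure. Realise $A_u$ for $u=2^iu_0$, $i\geqslant0$. Two of the resulting manifolds are isotopic, after forgetting the markings. So some rescaling $B$ of $A$ satisfies $[B]=g[B_q]$, where $g\in\Aut(H)$ and $q>1$ is a power of $2$. Rescaling commutes with $\Aut(H)$, so $[B]=g^k[B_{q^k}]$ for all $k\geqslant0$.

Let $M$ be a model of $D(B)$ in standard form. The automorphism $g$ acts on $V$ and $\sigma V$; let it fix $a,b,e$. Then it commutes with $\partial^{(0)}$, by \eqref{Eq: standard}. The differentials
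\[
\partial^{(0)}+\sum_{i\geqslant1}q^{ki}\,g^k\partial^{(i)}g^{-k}\qquad(k\geqslant0)
\]
define equivalent minimal diagrams. By (M2) and (M3), they lie in one orbit of a unipotent group, namely the group of automorphisms of the underlying graded diagram whose linear part is a chain map respecting the marking.

Since $g^{\pm1}$ are integral, these differentials converge $2$-adically to $\partial^{(0)}$. Orbits of unipotent groups on affine varieties are Zariski closed \cite{Ros}, so $\partial^{(0)}$ lies in the same geometric orbit. It lies in the same rational orbit, because the stabiliser is unipotent and so has trivial first Galois cohomology. Thus $D(B)$ is equivalent to $D(A_0)$. By Theorem~\ref{Thm: rational}, $B$ is homotopic to $A_0$, and hence so is $A$.
\end{proof}

Call $H$ \emph{non-resonant} if
\begin{equation}\label{Eq: resonance}
z_1\cdots z_k\ne(z_1-1)\cdots(z_k-1)
\end{equation}
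whenever $k\geqslant3$, each $z_i$ is a complex eigenvalue of $T$ on $H^{p_i}$, and $\sum(p_i-1)$ equals $n-2$ or $n-1$. Repetitions are allowed. For the fibre of a fibred knot, \eqref{Eq: resonance} says that the product of the corresponding eigenvalues of the monodromy is not $1$.

\begin{prop}\label{Prop: nonresonant}
A non-resonant Seifert form is rigid. In particular, a fibred knot with group $\ZZ$ and non-resonant monodromy is determined, up to finitely many possibilities, by the homology and the Seifert form of its fibre.
\end{prop}

\begin{proof}
For $\varphi\colon V\to\LL_k(V)$ put
\[
\Phi(\varphi)=z^{\ot k}\varphi-\big(z^{\ot k}-(z-1)^{\ot k}\big)\varphi z.
\]
This is the transpose of the map $\Phi^k$ of \cite[Section 5.2]{WZ1}. By \eqref{Eq: adjoint}, it acts on the tensor $\sum\varphi(x_i)\ot y_i$ as $z^{\ot(k+1)}-(z-1)^{\ot(k+1)}$. So it preserves cyclic maps. By non-resonance, it is bijective on cyclic maps of degree $0$ or $-1$ when $k\geqslant2$.

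Let $A=(\partial,\tau)$ be a structure. If $\partial$ had a nonzero term $\partial_k$ of lowest length, the term of length $k$ in \eqref{Eq: RB} would read $\Phi(\partial_k)=0$. Hence $\partial=\partial^\star=0$.

Suppose that $\tau=z+\tau_k+\cdots$, where $\tau_k$ has length $k\geqslant2$. Choose a cyclic $X$ of degree $0$ with $\Phi(X)=-\tau_k$ and extend it to a derivation. The automorphism $\alpha=\exp X$ fixes $\omega$. Define an automorphism $\beta$ by $\beta v=\tau_+\alpha v-\tau_-\alpha v$. Then the maps $\beta^{-1}\tau_\pm\alpha$ come from a structure whose marked Lie diagram is isomorphic to $D(A)$. Its term of length $k$ is $\tau_k+\Phi(X)=0$. After finitely many such steps we reach $A_0$, and Theorem~\ref{Thm: rational} applies.
\end{proof}

If $F$ is $r$-connected with $3r\geqslant n$, no eigenvalues satisfy the condition on degrees. So the range of Farber and Richter is one in which every Seifert form is rigid. The following examples show that, outside this range, both the product and the higher Rota-Baxter operators are needed.

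\begin{exam}
Let $\zeta$ be a primitive $15$th root of unity, so that $1-\zeta$ is a unit of $\ZZ[\zeta]$. Let $\iota$ be the Galois automorphism with $\iota(\zeta)=\zeta^{-2}$. The nonzero cubic form $\chi(x)=\mathrm{Tr}\big(x^2\iota(x)\big)$ on $\ZZ[\zeta]$ is invariant under multiplication by $\zeta$. Let $H$ consist of $\ZZ[\zeta]$ in degree $p$ and its dual in degree $n+1-p$. Let $\phi^*$ be the isometry extending multiplication by $\zeta$, and put $T=(1-\phi^*)^{-1}$. As in the proof of Theorem~\ref{Thm: covers}, every Seifert manifold with this form and torsion-free homology is a fibre.
\begin{itemize}
\item[(i)] Let $n=5$ and $p=2$. The form $\chi$ defines a product $H_\QQ^2\ot H_\QQ^2\to H_\QQ^4$ preserved by $\phi^*$, so $T$ is a Rota-Baxter operator for it. We obtain infinitely many fibred $5$-knots with the same Seifert form. They are distinguished by the divisibility of the cubic form $u\chi$ on $\rH^2(W_\Sigma;\ZZ)$.
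\item[(ii)] Let $n=10$ and $p=4$. All $m_k$ vanish for degree reasons, and $\chi$ defines a cyclic operation $T_2\colon H_\QQ^4\ot H_\QQ^4\to H_\QQ^7$, hence a structure $A$. The differentials of $D(A)$ vanish, so an equivalence with $D(A_0)$ would be an isomorphism. By the computation in Proposition~\ref{Prop: nonresonant}, $\tau_2$ would then lie in the image of $\Phi$. But $\Phi$ is semisimple here and $\Phi(\tau_2)=0$. So $H$ is not rigid. By Theorem~\ref{Thm: rigidity}, there are infinitely many non-isotopic fibres in $S^{12}$ with the same integral cohomology groups, the same Seifert form and zero cup products. They are told apart, up to finite ambiguity, by $T_2$.
\end{itemize}
\end{exam}

\section*{Appendix A: Proof of Proposition~\ref{Prop: reductions}}

Write $\partial b=\omega'-a$ and
\[
\partial e=b_+-b_--\sum[\sigma x_i,wy_i]+\rho ,
\]
where $\rho$ has weight at least $3$. For degree reasons, $\rho$ involves only $a$, $V_\pm$ and $\sigma V$, and $\partial\sigma v$ involves only $V_\pm$ and $\sigma V$. Only finitely many weights occur in each degree, so all inductions below terminate. For a map $\varphi\colon V\to R\ot\LL(V)$, its component of length $k$ is written $\varphi_k$. We put $\delta=0$ when $R=\QQ$.

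\medskip

\noindent\emph{The component $p_1$.} The restriction of $p_1$ to $R\ot\LL(V)$ is an automorphism $\alpha$ with linear part the identity. Since $p_1(b)=0$ and $p_1(a)=\omega$, it satisfies $\alpha(\omega')=\omega$. Conversely, any such $\alpha$ defines $p_1$, if the target is given the differential $\alpha\partial\alpha^{-1}$. This differential is cyclic, because $\partial\omega'=0$. In length $k+1$, the equation $\alpha(\omega')=\omega$ has the form
\begin{equation}\label{Eq: alpha}
c(\alpha_k)=\text{an expression in }\alpha_2,\dots,\alpha_{k-1}\qquad(k\geqslant2).
\end{equation}

\medskip

\noindent\emph{The component $p_2$.} Fix $\alpha$. Let $w'\colon R\ot\LL(V)\to R\ot M_2$ be the morphism of graded Lie algebras with $w'v=(\alpha^{-1}v)_+-(\alpha^{-1}v)_-$. For any map $h\colon V\to R\ot\LL(V)$ of degree $1$, put $\sigma'v=\sigma v-w'hv$. As $v$ runs over a basis of $V$, the elements
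\[
w'v,\qquad\sigma'v,\quad\partial\sigma'v,\qquad b_+,\quad\partial b_+,\qquad e,\quad\partial e
\]
freely generate $R\ot M_2$ over $R$, because their linear parts form a basis. The last six families generate a dg ideal. The quotient is $R\ot\LL(V)$ with some differential; let $p_2$ be the projection, so that $p_2w'=\Id$.

Put $\tau_\pm=p_2f_\pm\alpha^{-1}$. These are dg morphisms, and $\tau_+v-\tau_-v=v$. By Lemma~\ref{Lem: dictionary}, Equation~\eqref{Eq: RB} holds and the differential of the quotient is $\partial^\star$. We have
\[
p_2(v_\pm)=\tau_\pm\alpha v,\qquad p_2(\sigma v)=hv,\qquad p_2(a)=\tau_+\omega .
\]
The identity $p_2(\partial\sigma v)=\partial^\star hv$ gives $\tau_1=z+\delta h_1$. For $k\geqslant2$ it expresses $\tau_k-\delta h_k$ in terms of $\alpha$ and of the $h_i$ and $\tau_i$ with $i<k$. Hence $\tau_k$ depends only on $\alpha$ and $h_1,\dots,h_k$.

Suppose that $p_2(b_-)=0$. Applying $p_2$ to $\partial b_-$ gives $\tau_-\omega=p_2(a)=\tau_+\omega$. So we have a structure over $R$. Moreover $p_2f_\pm=\tau_\pm p_1$ on $V$, $a$ and $b$, so $(p_0,p_1,p_2)$ is a reduction. Conversely, every reduction arises in this way from $h=p_2\sigma$, because its component $p_2$ sends $w'v$ to $v$ and kills the other six families.

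Since $p_2(\partial e)=0$, we have
\[
p_2(b_-)=-\sum[hx_i,\,p_2(wy_i)]+p_2(\rho).
\]
The linear part of $p_2(wy)=(\tau_+-\tau_-)\alpha y$ is $y$, and its part of length $k$ involves only the $\tau_i$ with $i<k$. As $\rho$ has weight at least $3$, the part of length $k+1$ of $p_2(\rho)$ involves only $\alpha$ and the $h_i$ and $\tau_i$ with $i<k$. Thus, in length $k+1$, the equation $p_2(b_-)=0$ has the form
\begin{equation}\label{Eq: h}
c(h_k)=\text{an expression in }\alpha,h_1,\dots,h_{k-1}\qquad(k\geqslant1).
\end{equation}

\medskip

\noindent\emph{Proof of} (i) \emph{and} (ii). We have shown that reductions over $R$ correspond to solutions $(\alpha,h)$ of \eqref{Eq: alpha} and \eqref{Eq: h}, compatibly with evaluation at $t=0,1$. By \eqref{Eq: onto}, these equations can be solved one after another. This proves (i).

Now let two solutions over $\QQ$ be given. Suppose that the earlier unknowns have been chosen over $\Omega$ with the prescribed values at $t=0,1$. Choose any solution of the next equation over $\Omega$. The prescribed values at $t=0$ and $t=1$ exceed its values by elements $\kappa_0$ and $\kappa_1$ of $\ker c$. Adding $(1-t)\kappa_0+t\kappa_1$ corrects both. This proves (ii).

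\medskip

\noindent\emph{Proof of} (iii). By (M2) there is a morphism $p\colon M\to D(A)$ respecting the markings. It satisfies $p_0(a)=a$ and $p_1(v)\equiv v$. For degree reasons $p_1(b)$ and $p_2(e)$ have length at least $2$, so $p$ does not lower the weight. We remove these two values by composing $p$ with automorphisms $\exp[\partial,\theta]$, where $\theta$ is a derivation of the diagram $M$ of degree $1$.

Suppose that $p_1(b)$ begins in length $k+1$, where $k\geqslant1$. By \eqref{Eq: onto}, its leading term is $-c(\gamma)$ for some $\gamma\colon V\to\LL_k(V)$ of degree $1$. Let $\theta$ be $\gamma$ on $V$ and zero on $a$, $b$, $\sigma V$ and $e$. The derivation $[\partial,\theta]$ kills $a$, raises the weight on $V$ by at least $k$, and sends $b$ to $c(\gamma)$ plus terms of higher weight in $\LL(V)$. Its weight preserving part is strictly triangular for the order $a,V,b,\sigma V,e$ of the generators. So it is locally nilpotent, and its exponential is an automorphism of $M$ respecting the marking. After composing $p$ with this automorphism, $p_1(b)$ begins in length at least $k+2$. By induction we may assume that $p_1(b)=0$.

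Next suppose that $p_2(e)$ begins in length $k+1$. Its leading term is $c(\kappa)$ for some $\kappa\colon V\to\LL_k(V)$ of degree $2$. Extend $w$ to a morphism of graded Lie algebras $\LL(V)\to M_2$. Let $\theta(\sigma v)=w\kappa v$, and let $\theta$ vanish on the other generators. Then $[\partial,\theta]$ vanishes on $M_1$, sends $\sigma V$ to weight at least $k+1$, and sends $e$ to $-w(c(\kappa))$ plus terms of higher weight. It is again locally nilpotent. Composing $p$ with its exponential leaves $p_0$ and $p_1$ unchanged, and makes $p_2(e)$ begin in length at least $k+2$. By induction we reach $p_2(e)=0$, and then $p$ is a reduction. \qed

\end{document}
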